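# A linear gap in the queen domination problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma(Q_n)$ be the least number of queens that occupy or attack every square of an $n\times n$ board. We prove that $\gamma(Q_n)\ge(\frac12+c_0)n$ for an absolute constant $c_0>0$ and all large $n$. This is the first improvement of the coefficient $\frac12$, which dates from 1987, and it disproves the conjecture that $\gamma(Q_{4k+1})=2k+1$ for all $k$. We also lower the best upper coefficient from $0.5067\ldots$ to $0.5029\ldots$.

## 1. Introduction

The problem of determining $\gamma(Q_n)$ goes back to de Jaenisch (1862) and is Problem C18 in Guy's collection [5]. The best previous results are as follows.

* **Lower bounds.** Raghavan and Venkatesan [10] and Spencer (see [3]) proved $\gamma(Q_n)\ge (n-1)/2$. Finozhenok and Weakley [4] proved $\gamma(Q_n)\ge\lceil n/2\rceil$ for $n\ne3,11$.
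* **Small boards.** These bounds are within one of the truth for $n\le120$, and the conjecture $\gamma(Q_{4k+1})=2k+1$ holds for $k\le32$ (Östergård and Weakley [9]).
* **Upper bounds.** The bound $\gamma(Q_n)\le Cn+O(1)$ was proved with $C=69/133$ in [9], with $C=101/195$ by Burger and Mynhardt [2], and with $C=112/221$ by Kong [8].
* **Restricted placements.** A dominating set is *orthodox* if it occupies all rows of one parity and all columns of one parity. Using a computer-verified certificate, Kong [8] showed that orthodox sets have more than $(\frac12+\frac1{80000})n-2$ queens for $n\ge400001$. This leaves open whether other placements achieve $n/2+o(n)$.

We show that no placement does.

**Theorem 1.** There is $c_0>0$ such that $\gamma(Q_n)\ge(\frac12+c_0)n$ for all sufficiently large $n$.

In particular, $\gamma(Q_{4k+1})=2k+1$ holds for only finitely many $k$, and $\gamma(Q_n)\le\lceil n/2\rceil+1$ for only finitely many $n$. The proof uses compactness and gives no numerical value of $c_0$. Our second result shows that the gap is small.

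**Theorem 2.** $\gamma(Q_n)\le(\frac{169}{336}+o(1))n$. Hence $\gamma(Q_n)<0.503\,n$ for large $n$.

**Method.** We adapt the approach of Basit, Clifton and Horn [1] to line covers of triangular grids. They count on nested convex polygons, each of which a transversal line meets at most twice. They read off structure from the equality case of linear programming duality, and they lift fractional covers of a small grid to integral covers of large grids.

Our polygons are the rectangles formed by empty rows and columns. The count on the outermost rectangle is known to give $(n-1)/2$ [7, 11]. We compare it with the rectangles just inside. This forces a dominating set of size $n/2+o(n)$ to be piecewise periodic, and then almost orthodox (Sections 2–4). Section 5 excludes that case without a computer. Section 6 proves Theorem 2 by lifting a fractional cover.

## 2. Nested rectangles

Suppose Theorem 1 is false, and put $m=n/2$. Then for infinitely many $n$ the board $\{1,\dots,n\}^2$ has a dominating set $D_n$ with $|D_n|\le m+o(n)$. We pass to subsequences freely.

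Let $X_n$ and $Y_n$ be the sets of indices of empty columns and empty rows. Put
$$S_n=\{y+x:(x,y)\in D_n\},\qquad T_n=\{y-x:(x,y)\in D_n\},$$
and $F(x,y)=1_{S_n}(y+x)+1_{T_n}(y-x)$. Domination gives
$$F(a,y)\ge 1_{Y_n}(y)\qquad(a\in X_n,\ y\in\mathbb Z).\tag{1}$$
The setting is invariant under integer translations and the eight symmetries of the square. So a statement proved for the left side of a rectangle has versions for the other three sides.

Take $a<a'$ in $X_n$ and $b<b'$ in $Y_n$. The *excess* of the left side of $[a,a']\times[b,b']$ is $\sum_{y=b}^{b'}(F(a,y)-1_{Y_n}(y))$, a sum of nonnegative terms. Define the other three excesses likewise. A diagonal meets the boundary at most twice, and each corner lies on two sides. Hence
$$0\le\text{total excess}\le 2|S_n|+2|T_n|-2|X_n\cap[a,a']|-2|Y_n\cap[b,b']|+8.\tag{2}$$
We have $|X_n|,|Y_n|\ge n-|D_n|$ and $|S_n|,|T_n|\le|D_n|$. Applying (2) to the outermost rectangle shows that $D_n,X_n,Y_n,S_n,T_n$ all have size $m+o(n)$. In particular, all but $o(n)$ queens are alone on each of their four lines.

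**Limit densities.** Let $c$ be a residue class modulo $q$. Along a subsequence, the measures
$$\frac qm\sum_{x\in X_n\cap c}\delta_{x/m}$$
converge weakly to a measure with density $\xi_c$, where $0\le\xi_c\le1$. By a diagonal argument we may assume this for all $q$ and $c$. Define $\eta_c,\sigma_c,\tau_c$ in the same way from $Y_n,S_n,T_n$. The density of a class is the average of the densities of its subclasses modulo any multiple of $q$.

For $q=1$ we omit the subscript, so each of $\xi,\eta,\sigma,\tau$ has integral $1$. All statements about densities are understood up to null sets.

We may also assume that $\frac1m\sum_{z\in D_n}\delta_{z/m}$ converges to a probability measure $\mu$. It lives on the rescaled board $J\times J'$, where $J$ and $J'$ are intervals of length $2$. Under $\mu$, the variables
$$x,\quad y,\quad y+x,\quad y-x\qquad\text{have densities}\qquad 1_J-\xi,\quad 1_{J'}-\eta,\quad\sigma,\quad\tau.\tag{3}$$

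Let $[x_0,x_1]$ and $[y_0,y_1]$ be the convex hulls of the supports of $\xi$ and $\eta$. Delete the $o(n)$ elements of $X_n$ outside $[mx_0,mx_1]$, and likewise for $Y_n$. This preserves (1), (2) and all densities. The extreme elements are now $mx_i+o(n)$ and $my_i+o(n)$. Using (2) with three outermost sides and an arbitrary left side, we get, uniformly in $a\in X_n$,
$$\sum_{my_0\le y\le my_1}|F(a,y)-1_{Y_n}(y)|\le2(a-mx_0)+o(n).\tag{4}$$

**Lemma 3.** Let $a,c$ be classes modulo $q$ with $x_0\in\operatorname{supp}\xi_a$. Put
$$f(y)=\sigma_{c+a}(y+x_0),\qquad g(y)=\tau_{c-a}(y-x_0).$$
Then on $(y_0,y_1)$:

1. $f+g=\eta_c$;
2. $f-g$ is nondecreasing;
3. $\eta_c$ is convex on every open interval on which $f=g$.

*Proof.* Suppose $x_0+t\in\operatorname{supp}\xi_a$, and choose $a_n\in X_n\cap a$ with $a_n/m\to x_0+t$. Taking weak limits in (1) along the class $c$ gives
$$f(y+t)+g(y-t)\ge\eta_c(y).$$
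For $t=0$, (4) gives equality on $(y_0,y_1)$, which is the first assertion.

The support of $\xi_a$ has no isolated points. So for arbitrarily small $t>0$,
$$f(y+t)-f(y)+g(y-t)-g(y)\ge0\qquad\text{on }(y_0,y_1).$$
Dividing by $t$ and letting $t\to0$ gives $(f-g)'\ge0$ as a distribution. On an open interval where $f=g$, dividing by $t^2$ instead gives $f''\ge0$. ∎

**Lemma 4.** The rectangle $[x_0,x_1]\times[y_0,y_1]$ is a square, and $\sigma,\tau$ vanish on the diagonals that miss it.

*Proof.* By symmetry assume $x_1-x_0\ge y_1-y_0$. By Lemma 3 with $q=1$, the diagonals meeting the left side have total mass $\int\eta=1$. So do those meeting the right side. These two families are disjoint up to a null set, and $\int\sigma+\int\tau=2$. Hence $\sigma$ and $\tau$ vanish on diagonals that meet neither vertical side.

Suppose $x_1-x_0>y_1-y_0$. On the top side put $f(x)=\sigma(y_1+x)$ and $g(x)=\tau(y_1-x)$. By the previous paragraph, $f=0$ just to the right of $x_0$ and $g=0$ just to the left of $x_1$. Lemma 3 for the top side says that $f+g=\xi$ and that $f-g$ is nonincreasing. Since $f\ge g$ near $x_1$, we have $f\ge g$ throughout. Thus $\xi=0$ near $x_0$, contrary to the definition of $x_0$. ∎

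Translate the boards by integer vectors and take the limits again, so that this square becomes $[-w,w]^2$. Then $0<w\le1$, and $\sigma,\tau$ vanish outside $[-2w,2w]$.

## 3. Periodicity

Call a sequence of sets *regular modulo $M$* if each of its $M$ limit densities modulo $M$ is the indicator of a finite union of intervals. It is then regular modulo every multiple of $M$.

**Lemma 5.** For some $M$, all of $X_n,Y_n,S_n,T_n$ are regular modulo $M$.

*Proof.* Call an end of $[-w,w]$ *thick* for $\xi$ if $\xi$ is bounded below by a positive constant just inside that end.

**Claim.** If the left end is thick for $\xi$, then $Y_n$, $S_n\cap(-\infty,0]$ and $T_n\cap[0,\infty)$ are regular for some modulus.

Suppose $\xi\ge\rho>0$ on $(-w,-w+\theta)$. Put $L=\lceil3/\rho\rceil$ and $M=L!$. Fix $0<t<\theta/(3L)$, and let $j\in[tm,3tm]$ be an integer. For large $n$, uniformly in $j$, the interval $[-mw,-mw+Lj)$ contains at least $\rho Lj-o(n)>2j$ elements of $X_n$. Three of them, say $a<a+u<a+v$, are congruent modulo $j$.

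Define functions on $\mathbb Z$ by $f(y)=1_{S_n}(y+a)$ and $g(y)=1_{T_n}(y-a)$ for $|y|\le mw$, and by zero elsewhere. Let $E$ be the shift $E\phi(y)=\phi(y+1)$. Write $\phi\approx\psi$ if $\|\phi-\psi\|_{\ell^1}=O(tm)$ for large $n$. Implied constants in this proof depend only on $L$.

Applying (4) to the three columns gives
$$f+g\approx E^uf+E^{-u}g\approx E^vf+E^{-v}g\approx1_{Y_n}.$$
Therefore
$$(E^u-1)(f-E^{-u}g)\approx0,\qquad(E^v-1)(f-E^{-v}g)\approx0.$$
Apply $E^v-1$ to the first relation and $E^u-1$ to the second. Subtracting and shifting, we obtain
$$(E^u-1)(E^v-1)(E^{v-u}-1)g\approx0.$$
Each of $u,v,v-u$ lies in $\{j,2j,\dots,Lj\}$. So $E^{Mj}-1$ is the product of any one of these three factors with a sum of at most $M$ shifts. Hence $(E^{Mj}-1)^3g\approx0$.

For $g_0,\dots,g_3\in\{0,1\}$ we have $|g_3-3g_2+3g_1-g_0|\ge|g_2-g_1|$. Thus $E^{Mj}g\approx g$. Exchanging $f$ with $g$ and $E$ with $E^{-1}$ gives the same for $f$, and hence for $1_{Y_n}$.

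Up to translation and $O(tm)$ errors, $f$ and $g$ are the indicators of $S_n\cap(-\infty,0]$ and $T_n\cap[0,\infty)$. So each of the three sets $Z_n$ in the claim satisfies
$$|Z_n\,\triangle\,(Z_n+Mj)|=O(tm)$$
for all integers $j\in[tm,3tm]$. Taking differences extends this to all $|j|\le tm+1$.

Fix an integer $c$, and put $z_n(y)=1_{Z_n}(c+M\lfloor my/M\rfloor)$ for real $y$. These functions converge weakly to the density $\zeta$ of $Z_n$ on the class of $c$ modulo $M$. For each small $t$ and all large $n$, the last estimate gives
$$\|z_n(\cdot+r)-z_n\|_{L^1}=O(t)\qquad(|r|\le t).$$
So $z_n$ is within $O(t)$ in $L^1$ of its moving average over windows of length $t$. By bounded convergence, these averages converge in $L^1$ to the moving average of $\zeta$. Letting $t\to0$ shows that $z_n\to\zeta$ in $L^1$.

Hence $\zeta$ takes only the values $0$ and $1$, and $\|\zeta(\cdot+t)-\zeta\|_{L^1}=O(t)$. It therefore has bounded variation, and so finitely many jumps. This proves the claim.

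Now apply Lemma 3 to the bottom side with $q=1$. It writes $\xi=f+g$ with $f,g\ge0$ and $f-g$ monotone. If $f-g$ is not identically zero, then $\xi\ge|f-g|$ has a thick end. Otherwise $\xi$ is convex, nonnegative and nonzero, so again it has a thick end.

By the claim or its mirror image, $Y_n$ is regular. So $\eta$ is a step function, and both ends are thick for $\eta$. The claim for the bottom and top sides now shows that $X_n$ and both halves of $S_n$ and $T_n$ are regular. Take a common multiple of the moduli. ∎

## 4. The period is two

**Proposition 6.** We have $w=1$. After translating by a vector in $\{0,1\}^2$, each of $X_n,Y_n$ differs in $o(n)$ elements from the set of odd integers in $[-m,m]$. The densities $\sigma_c,\tau_c$ modulo $4$ take only the values $0$ and $1$.

*Proof.* Define the *fibre* $X(x)=\{c\in\mathbb Z/M:\xi_c(x)=1\}$, and define $Y(y),S(s),T(d)$ likewise. The fibres are piecewise constant. Let $A,A'$ be the fibres of $X$ just inside $-w$ and $w$ respectively, and let $B,B'$ be those of $Y$. All four are nonempty. Lemma 3 gives the disjoint union
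$$Y(y)=(S(y-w)-a)\sqcup(T(y+w)+a)\qquad(a\in A,\ |y|<w).\tag{5}$$

**The corners.** For $y$ just above $-w$, this reads $B=(S_*-a)\sqcup(T_*+a)$, where $S_*$ and $T_*$ do not depend on $a\in A$. Thus $s-A\subseteq B$ for $s\in S_*$, and $d+A\subseteq B$ for $d\in T_*$. In particular $|A|\le|B|$. By symmetry $|A|=|B|$, so all these inclusions are equalities.

It follows that $A$ and $B$ have the same translation stabilizer $H$, and that each of $S_*,T_*$ is contained in a coset of $H$. Since $|A|=|S_*|+|T_*|$, we have
$$|A|=|H|\quad\text{or}\quad|A|=2|H|.$$
The other corners show that $A'$ and $B'$ have this same size and stabilizer. Write $H=q\mathbb Z/M\mathbb Z$ with $q\mid M$, and identify cosets of $H$ with classes modulo $q$.

**The sides.** Average the indicator form of (5) over $a$ in a coset of $H$. This shows that $Y(y)$ is $H$-invariant. For $h\in H$, compare (5) at the point $c$, using $a+h$, with (5) at the point $c+h$, using $a$. The terms from $Y$ and $S$ agree, so
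$$c-a-h\in T(y+w)\iff c-a+h\in T(y+w).$$
By symmetry, all fibres of $S$ and $T$ are invariant under adding $2q$. So their densities modulo $2q$ take values in $\{0,1\}$, and their densities modulo $q$ take values in $\{0,\frac12,1\}$.

Now work modulo $q$, and take $f,g$ as in Lemma 3 for a class $a\subseteq A$ and any class $c$. We have $f+g=\eta_c\in\{0,1\}$ and $f-g\in\{-1,0,1\}$. Call $c$ *full* for $Y$ if $\eta_c=1$ on all of $(-w,w)$.

If $c$ is not full, then $f=g=0$ on some interval. On the maximal open interval where the monotone function $f-g$ vanishes, $\eta_c$ is convex and $\{0,1\}$-valued, and so it is zero. Below that interval $(f,g)=(0,1)$, and above it $(f,g)=(1,0)$. Thus, for a class that is not full, on $(-w,w)$ we have
$$g=1_{(-w,\,-w+l_c)},\qquad f=1_{(w-l'_c,\,w)},\qquad l_c,l'_c\ge0,\quad l_c+l'_c<2w.\tag{6}$$
The lengths are determined by $\eta_c$. We have $l_c>0$ exactly when $c\subseteq B$, and $l'_c>0$ exactly when $c\subseteq B'$. In particular, a class outside $B\cup B'$ never occurs in $Y$.

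**Case 1: $|A|=2|H|$.** Then $S_*$ is a whole coset. For each class $c\subseteq B$ there is a class $a\subseteq A$ with $c+a=S_*$. For this pair $f=1$ near $-w$, which (6) forbids. So both classes of $B$ are full, $B'=B$, and $Y(y)=B$ throughout. By symmetry $X(x)=A$ throughout.

Now $1=\int\eta=4w/q$, so $q\le4$. Modulo $q$, the set $A=\{a,a+e\}$ has trivial stabilizer, so $2e\not\equiv0$. Hence $q\in\{3,4\}$ and $e\equiv\pm1$.

By (5) and its version for the right side, $s-A=B=d+A$ whenever $s$ and $d$ lie in fibres of $S$ and $T$. So all but $o(n)$ queens $(x,y)$ satisfy $2x-A=A$ modulo $q$. The reflection $z\mapsto2x-z$ cannot fix both elements of $A$, since $2e\not\equiv0$. It therefore swaps them, and $2x\equiv2a+e\pmod q$.

For $q=4$ this has no solution. For $q=3$ it allows only $n/3+o(n)$ occupied columns, whereas there are $n/2+o(n)$. So Case 1 is impossible.

**Case 2: $|A|=|H|$, and $X$ or $Y$ has no full class.** By symmetry suppose $Y$ has none. Put $l=l_B$ and $l'=l'_{B'}$. Averaging (6) over $c$ gives $\sigma=\frac1q1_{(-l',0)}$ on the negative axis and $\tau=\frac1q1_{(0,l)}$ on the positive axis. The reflection $x\mapsto-x$ exchanges $S$ and $T$ and leaves $Y$ unchanged. Therefore
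$$\sigma=\tau=\tfrac1q1_{(-l',l)},\qquad l+l'=q.$$
On the bottom side $\xi(x)=\sigma(x-w)+\tau(-x-w)$, and integrating gives $1=2l'/q$. So $l=l'=q/2<2w$. This forces $q\le3$, and
$$\xi=\eta=\tfrac1q\left(1_{(-w,\,-w+q/2)}+1_{(w-q/2,\,w)}\right).$$
We have $\int_Jx^2\,dx\ge\frac23$ and $0<w-q/4\le1-q/4$. So by (3), each of $\int x^2d\mu$ and $\int y^2d\mu$ is at least
$$\frac23-\Big(1-\frac q4\Big)^2-\frac{q^2}{48}.$$
On the other hand, the parallelogram law $(y+x)^2+(y-x)^2=2x^2+2y^2$ shows that their sum is $q^2/12$. Together these give $3q^2-12q+8\ge0$, which is false for $q=1,2,3$.

**Case 3: $|A|=|H|$, and both $X$ and $Y$ have a full class.** Then $A=A'$ and $B=B'$, and no other classes occur. So $2w/q=1$, and $q\in\{1,2\}$.

If $q=1$, then $\xi=\eta=1_{(-1/2,1/2)}$. By (3), $\mu$-almost everywhere
$$\max(|y+x|,|y-x|)=|x|+|y|>1=2w,$$
contradicting Lemma 4. Hence $q=2$ and $w=1$, which gives all the assertions. ∎

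## 5. End of the proof of Theorem 1

By Proposition 6 and (3), both $x$ and $y$ are uniform on $[-1,1]$ under $\mu$. Also, all but $o(n)$ queens have two even coordinates. Such a queen satisfies $y+x\equiv y-x\equiv i\pmod4$ for some $i\in\{0,2\}$. Accordingly, write $\mu=\mu_0+\mu_2$. Under $\mu_i$, the variables $y+x$ and $y-x$ have densities $\sigma_i/4$ and $\tau_i/4$, with subscripts modulo $4$.

Apply Lemma 3 to odd classes modulo $4$ on the left, bottom and right sides. For $|t|<1$,
$$\sigma_i(t-1)+\tau_{i+2}(t+1)=\sigma_i(t-1)+\tau_{i+2}(-t-1)=\sigma_i(t+1)+\tau_{i+2}(t-1)=1.$$
Hence $\tau_{i+2}$ and $\sigma_i$ are even functions. By Lemma 3 and Proposition 6, $\sigma_i$ is nondecreasing and $\{0,1\}$-valued on $(-2,0)$. So for some $\alpha_i\in[0,2]$,
$$\sigma_i=1_{(-\alpha_i,\alpha_i)},\qquad\tau_{i+2}=1_{(\alpha_i-2,\,2-\alpha_i)}.$$
The densities $\sigma_i$ and $\tau_i$ have equal integrals. Thus $\alpha_0+\alpha_2=2$ and $\tau_i=\sigma_i$.

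Put $u=\max(|x|,|y|)$, $v=\min(|x|,|y|)$, $p=u+v$ and $r=u-v$. Then $\{p,r\}=\{|y+x|,|y-x|\}$. (The parallelogram law and an absolute-value identity were used for queens in [9] and [4] respectively.) For every bounded Borel function $\phi$ on $[0,2]$,
$$\int(\phi(u)+\phi(v))\,d\mu=2\int_0^1\phi,\qquad\int(\phi(p)+\phi(r))\,d\mu_i=\int_0^{\alpha_i}\phi.\tag{7}$$
We apply (7) to three kinds of weight.

**Quadratic weights.** Since $p^2+r^2=2(u^2+v^2)$, we get $\alpha_0^3+\alpha_2^3=4$. With $\alpha_0+\alpha_2=2$, this gives $\alpha_0\alpha_2=\frac23$ and $\alpha_0^2+\alpha_2^2=\frac83$. In particular both $\alpha_i$ are positive.

**Piecewise linear weights.** By (7), $\int p\,d\mu=\int(u+v)\,d\mu=1$ and $\int(p+r)\,d\mu=\frac43$. Hence
$$\int2v\,d\mu=\int(p-r)\,d\mu=\tfrac23.$$
Put $P_i=|p-\alpha_i/2|$ and $R_i=|r-\alpha_i/2|$. Pointwise $P_i+R_i\ge p-r=2v$, while (7) gives
$$\sum_i\int(P_i+R_i)\,d\mu_i=\frac{\alpha_0^2+\alpha_2^2}{4}=\frac23.$$
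So $\mu_i$-almost everywhere we have $P_i+R_i=2v$, that is, $r\le\alpha_i/2\le p$. It follows that $u\ge p/2\ge\varepsilon$ almost everywhere, where $\varepsilon=\min(\alpha_0,\alpha_2)/4>0$.

**A convex weight.** Let $\phi(t)=\max(\varepsilon-t,0)^2$. Since $\phi(u)=0$ almost everywhere, (7) gives
$$\int2\phi(v)\,d\mu=4\int_0^\varepsilon\phi=\sum_i\int(\phi(P_i)+\phi(R_i))\,d\mu_i.$$
By convexity $\phi(P_i)+\phi(R_i)\ge2\phi(v)$, and the inequality is strict when $v<\varepsilon$ and $P_i\ne R_i$. So $\mu_i$-almost everywhere on $\{v<\varepsilon\}$ we have $P_i=R_i$, which means $u=(p+r)/2=\alpha_i/2$.

By (7), $\mu\{v<\varepsilon\}=2\varepsilon>0$. Thus $u$ takes one of the two values $\alpha_i/2$ with positive probability. This is impossible, since $x$ and $y$ are uniform. The contradiction proves Theorem 1. ∎

## 6. Proof of Theorem 2

We use the fractional form of the Frankl–Rödl–Pippenger theorem.

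**Theorem (Kahn [6]).** For every $k$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let a hypergraph have edges of size at most $k$ and nonnegative edge weights of total $W$. Suppose that the edges through each vertex have total weight at least $1$, and that the edges through each pair of distinct vertices have total weight at most $\delta$. Then at most $(1+\varepsilon)W$ edges suffice to cover all vertices.

### A fractional cover

Call $[k,k+1]$ *cell $k$*. For distinct integers $i,j\ge0$, let $\lambda_{ij}$ be the law of the point $(x,y)$ given by
$$y+x=i+t,\qquad y-x=\begin{cases}j-1+3t&\text{if } i+j\text{ is odd},\\ j+2-3t&\text{if } i+j\text{ is even},\end{cases}$$
where $t$ is uniform on $[0,1]$. Solving for $x$ and $y$ shows that the following laws are uniform within each cell:

* $|y+x|$ puts mass $1$ on cell $i$.
* $|y-x|$ puts mass $\frac13$ on each of the cells $j-1,j,j+1$, with cell $-1$ read as cell $0$.
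* $|y|$ puts mass $\frac12$ on cell $\lfloor k/2\rfloor$ and mass $\frac12$ on cell $\lceil k/2\rceil$, where $k=i+j$.
* $|x|$ does the same with $k=|i-j|-1$.

Let $\nu_2=72(\lambda_{0,4}+\lambda_{1,4}+\lambda_{2,4})$, and let $\nu_0=\sum\omega_{ij}\lambda_{ij}$ with the following weights.

| $j$ | entries $i:\omega_{ij}$ | total |
|---|---|---|
| 0 | 12:11, 13:2, 14:46, 15:13 | 72 |
| 1 | 19:72, 20:3 | 75 |
| 2 | 13:37, 14:12, 15:23 | 72 |
| 3 | 21:75 | 75 |
| 4 | 13:31, 14:4, 15:28, 17:9 | 72 |
| 5 | 12:13, 13:2, 16:2, 17:55 | 72 |
| 6 | 20:72 | 72 |
| 7 | 14:10, 16:62 | 72 |
| 8 | 18:72 | 72 |
| 10 | 9:28, 11:32 | 60 |
| 11 | 10:32, 12:28 | 60 |
| 16 | 8:24 | 24 |

Both measures are supported in $[-14,14]^2$, and their total mass is $216+798=1014$.

Under $\nu_0$, the variables $|y+x|$ and $|y-x|$ together put masses $73,73,74,73,73$ on cells $0,\dots,4$. They put mass $72$ on each of cells $5,\dots,19$, and $75$ on each of cells $20$ and $21$. Under $\nu_2$ they put mass $72$ on each of cells $0,\dots,5$.

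Let $\Sigma_k$ be the total weight, in both measures, of the terms with $i+j=k$ or $|i-j|-1=k$. The values for $k=0,\dots,26$ are
$$\begin{gathered}120,72,72,72,72,72,95,26,93,76,67,78,45,120,\\59,50,12,214,9,56,72,88,55,90,99,0,144.\end{gathered}$$
Under $\nu_0+\nu_2$, the variables $|x|$ and $|y|$ together put mass $\Sigma_{2k}+\frac12(\Sigma_{2k-1}+\Sigma_{2k+1})$ on cell $k$. This equals $156$ for $k=0$ and $144$ for $1\le k\le13$.

Now divide both measures by $72$ and average them over the eight symmetries of the square. Put $\beta_0=22$ and $\beta_2=6$. The resulting measures have total mass $169/12$ and two properties:

* Under $\nu_0+\nu_2$, each of $x,y$ has density at least $\frac12$ on $[-14,14]$.
* Under $\nu_e$, for $e\in\{0,2\}$, each of $y\pm x$ has density at least $\frac14$ on $[-\beta_e,\beta_e]$.

### Lifting

Fix a small $\varepsilon>0$. Convolve both measures with one continuous probability density supported in $\{|x|+|y|\le\varepsilon\}$. We obtain continuous densities $g_0,g_2$ that satisfy the same bounds on intervals shortened by $\varepsilon$ at each end.

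Let $n$ be odd, centre the board at the origin, and put $K=(n-1)/(28+2\varepsilon)$. Give a square $(x,y)$ with $x,y$ even and $x+y\equiv e\pmod4$ the weight
$$\frac8K\,g_e\Big(\frac xK,\frac yK\Big).$$
All squares of positive weight lie on the board. Call the following lines *required*:

* the even rows and columns whose index has absolute value at most $(14-\varepsilon)K$;
* for $e\in\{0,2\}$, the diagonals in both directions whose index is congruent to $e$ modulo $4$ and has absolute value at most $(\beta_e-\varepsilon)K$.

The squares of class $e$ form a translate of a lattice of covolume $8$. Their spacing is $4$ along even rows and columns, and their horizontal spacing is $2$ along diagonals of class $e$. By uniform convergence of Riemann sums, every required line has weight at least $1-o(1)$, and the total weight is $(\frac{169}{12}+o(1))K$.

Form a hypergraph whose vertices are the required lines, with one edge for each weighted square, consisting of the required lines through it. Edges have size at most $4$. Two lines share at most one square, so pair weights are $O_\varepsilon(1/K)$. After scaling the weights by $1+o(1)$, Kahn's theorem gives at most $(1+\varepsilon)(\frac{169}{12}+o(1))K$ queens that occupy every required line.

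With $O(\varepsilon K)$ further queens, occupy all remaining even rows and columns. Occupy also all diagonals of class $e$ whose index has absolute value at most $(\beta_e+\varepsilon)K$.

Every square with an even coordinate is now dominated. If $x$ and $y$ are both odd, then one of $y\pm x$ is $0$ modulo $4$ and the other is $2$ modulo $4$. Moreover,
$$|y+x|+|y-x|=2\max(|x|,|y|)\le(\beta_0+\varepsilon)K+(\beta_2+\varepsilon)K.$$
So at least one of the two diagonals through $(x,y)$ is occupied, and the whole board is dominated.

Since $K\le n/28$ and $\varepsilon$ is arbitrary, Theorem 2 follows for odd $n$. Adding a corner queen gives $\gamma(Q_{n+1})\le\gamma(Q_n)+1$, which handles even $n$. ∎

Together, the two theorems give
$$\frac12<\liminf_{n\to\infty}\frac{\gamma(Q_n)}n\le\limsup_{n\to\infty}\frac{\gamma(Q_n)}n\le\frac{169}{336}.$$
We do not know whether the limit exists.
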